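\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\B}{\mathbf B}
\newcommand{\bdr}{\mathbf B^+_{\rm dR}}
\newcommand{\bst}{\mathbf B^+_{\rm st}}
\newcommand{\so}{\mathcal O}
\newcommand{\sh}{\mathcal H}
\newcommand{\rg}{{\rm R}\Gamma}
\newcommand{\DR}{{\rm DR}}
\newcommand{\HK}{{\rm HK}}
\newcommand{\dr}{{\rm dR}}
\newcommand{\eh}{\text{\rm\'eh}}
\newcommand{\pe}{\text{\rm pro\'et}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title{Cohomology of singular $p$-adic Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a comparison theorem for the $p$-adic pro-\'etale cohomology of
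Stein spaces with arbitrary singularities. For spaces defined over a
discretely valued field, we determine exactly when it keeps the form that it
has in the smooth case. In general it does not: the de Rham term in degree $r$
can contain $\mathbf B^+_{\rm dR}/t^r$, and the cohomology need not be
separated from degree $3$ on. The theorem can fail for the resolution of a
normal Stein surface with one singular point.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$ and a complete discretely valued extension $K$ of $\Q_p$ with
perfect residue field $k$. Put $C=\widehat{\overline K}$ and
$\breve F=W(\overline k)[1/p]$.

\subsection{A comparison theorem for all Stein spaces}
For a partially proper space $X$ over $C$, set
$$\HK^i_r(X):=(H^i_{\HK}(X)\widehat\otimes_{\breve F}\bst)^{N=0,\varphi=p^r}.$$
Our starting point is the following result.

\begin{theorem}[Colmez--Dospinescu--Nizio{\l}, Colmez--Nizio{\l}]\label{old}
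For a smooth Stein space $X$ over $C$ and $r\geq0$, there is a commutative
diagram of Fr\'echet spaces with exact rows
\begin{equation}\label{classical}
\vcenter{\xymatrix@C=5mm@R=5mm{
0\ar[r]&\Omega^{r-1}(X)/\ker d\ar[r]\ar@{=}[d]&H^r_{\pe}(X,\Q_p(r))\ar[r]\ar[d]
 &\HK^r_r(X)\ar[r]\ar[d]&0\\
0\ar[r]&\Omega^{r-1}(X)/\ker d\ar[r]^-d&\Omega^r(X)^{d=0}\ar[r]
 &H^r_{\dr}(X)\ar[r]&0.}}
\end{equation}
\end{theorem}

This is \cite[Th.~1.8]{CDN} when $X$ has a semistable model. The model was
removed in \cite{CN}, and Bosco \cite[Th.~1.12]{B} gave another proof. Bosco
also extended the cohomology theories involved, and the comparison at the level
of complexes, to singular spaces. He described the individual cohomology groups
for all proper spaces, but for Stein spaces only in the smooth case.

We remove the smoothness assumption. Let $\DR(X)$ be the $\bdr$-cohomology
complex of $X$ with its Hodge filtration $F^\bullet$. Differential forms and
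de Rham cohomology are taken in the \'eh-topology (see Section~\ref{review}).

\begin{theorem}\label{main}
Let $X$ be any Stein space over $C$.
\begin{enumerate}
\item For $0\leq i\leq r$, the following natural square is bicartesian:
\begin{equation}\label{square}
\vcenter{\xymatrix@R=5mm{
H^i_{\pe}(X,\Q_p(r))\ar[r]\ar[d]&\HK^i_r(X)\ar[d]\\
H^i(F^r\DR(X))\ar[r]&H^i(\DR(X)).}}
\end{equation}
\item Let $r\geq0$. The group $H^{r-1}_{\dr}(X)$ embeds naturally in
$H^{r-1}(\DR(X)/F^r)$. If $T^r(X)$ is the quotient, there is a functorial
commutative diagram with exact rows
$$\xymatrix@C=5mm@R=5mm{
0\ar[r]&T^r(X)\ar[r]\ar@{=}[d]&H^r_{\pe}(X,\Q_p(r))\ar[r]\ar[d]
 &\HK^r_r(X)\ar[r]\ar[d]&0\\
0\ar[r]&T^r(X)\ar[r]&H^r(F^r\DR(X))\ar[r]&H^r(\DR(X))\ar[r]&0.}$$
\item We have $H^r_{\pe}(X,\Q_p)=0$ for $r>\dim X$.
\end{enumerate}
\end{theorem}

Part (1) is the statement of the $C_{\rm st}$-conjecture of Colmez and
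Nizio{\l} \cite[Conj.~1.4]{CN}, which they formulated for smooth varieties.

\subsection{The contribution of the singularities}
The strongest statement one could hope for is Theorem~\ref{old} itself, with
\'eh-differentials in place of differentials. This is false. The obstruction
comes from the coherent sheaves
$$\sh^{a,b}:={\rm R}^b\pi_*\Omega^a_{\eh},\qquad \pi:X_{\eh}\to X,$$
the analogs of the cohomology sheaves of the Du Bois complexes. For $b\geq1$
they are supported on the singular locus. Write $\Omega^a(X):=\sh^{a,0}(X)$.
There is a natural map
$$\gamma^r:H^r_{\pe}(X,\Q_p(r))\to
\Omega^r(X)^{d=0}\times_{H^r_{\dr}(X)}\HK^r_r(X),$$
and the diagram \eqref{classical} would force it to be an isomorphism.

\begin{theorem}\label{shape}
Let $X$ be a Stein space over $C$.
\begin{enumerate}
\item The kernel of $\gamma^r$ is $\Delta^r(X):=H^{r-1}(\DR(X)/F^{r-1})$,
embedded in $T^r(X)$ by multiplication by $t$. The map $\gamma^r$ is surjective
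if $X$ is defined over $K$, or if $\sh^{a,b}=0$ whenever $b\geq2$.
\item Assume that $X$ is defined over $K$, and let $m\geq0$. The following are
equivalent:
\begin{enumerate}
\item the diagram \eqref{classical} holds for all $r\leq m$;
\item $\gamma^r$ is injective for all $r\leq m$;
\item $\sh^{a,b}=0$ whenever $b\geq1$ and $a+b<m$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For smooth $X$, the module $T^r(X)$ is killed by $t$ and all groups in
Theorem~\ref{main} are Fr\'echet. Here is what remains of these two properties.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For every Stein space $X$ we have $t^rT^r(X)=0$. For each $r\geq1$ there
is a Stein space $X$ of dimension $r$, defined over $K$, with
$t^{r-1}T^r(X)\neq0$.
\item For a Stein space $X$, the group $H^r_{\pe}(X,\Q_p)$ is Fr\'echet if
$r\leq2$ or if $X$ has finitely many singular points. There is a Stein space
$X$, defined over $\Q_p$, for which $H^3_{\pe}(X,\Q_p)$ is not separated.
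\end{enumerate}
\end{theorem}

\subsection{Modifications of Stein spaces}
Colmez, Nizio{\l} and Shao \cite{CNS} showed that \eqref{square} need not be
bicartesian for a family of elliptic curves over a disc. We show that a single
compact fiber is enough to cause this, and give an exact criterion.

\begin{theorem}\label{modif}
Let $f:X\to Y$ be a projective morphism to a Stein space over $C$ which is an
isomorphism outside a finite set $\Sigma\subset Y$. Put $E=f^{-1}(\Sigma)$.
\begin{enumerate}
\item For every $i$,
$$\dim_{\Q_p}{\rm im}\big(H^i_{\pe}(X,\Q_p)\to H^i_{\pe}(E,\Q_p)\big)\leq
\dim_C{\rm im}\big(H^i_{\dr}(X)\to H^i_{\dr}(E)\big).$$
The square \eqref{square} is bicartesian for all $i\leq r$ if and only if
equality holds for all $i$.
\item There is a normal Stein surface $Y$ with one singular point, and a
resolution $X\to Y$, such that \eqref{square} is not bicartesian for $X$ and
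$i=r=1$.
\end{enumerate}
\end{theorem}

\subsection{On the proofs}
By Theorem~\ref{modif}(2), one cannot prove Theorem~\ref{main} by first proving
it on a resolution. We use instead that $\DR(X)$ has a second filtration, the
infinitesimal one, which is computed in a smooth ambient space and maps to the
Hodge filtration. On a Stein space every class of degree $i$ lifts to its $i$-th
step. Since the slopes of Frobenius in degree $i$ are at most $i$, this is what
is needed to break Bosco's long exact sequence into short ones. The use of an
ambient de Rham complex is a $\bdr$-linear form of the splitting argument of
Bloom and Herrera \cite{BH}, whose rigid analytic version is due to Guo
\cite[Rem.~1.2.5]{G2}.

For Theorems~\ref{sharp}(1) and~\ref{modif}(2) we contract a thickened fiber in
a family of abelian varieties. The idea of using a nonconstant period map comes
from \cite{CNS}. The non-separated example combines two classical phenomena:
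non-exact differentials on a singular branch \cite{Z}, and the failure of
$\partial G/\partial z=F$ to be solvable on some domains of holomorphy \cite{W}.

\subsection{Notation and conventions}
Rigid spaces are separated and of finite dimension. A Stein space has an
admissible affinoid covering $X_0\Subset X_1\Subset\cdots$ in which the maps
$\so(X_{n+1})\to\so(X_n)$ have dense image. We do not assume that it is reduced,
equidimensional, or of bounded embedding dimension.

As in \cite{B}, cohomology groups are solid $\Q_p$-vector spaces, and
\emph{separated} means quasi-separated. Exact sequences remain exact on
underlying vector spaces. For Fr\'echet spaces, exactness means strict
exactness. All our diagrams are Galois equivariant when $X$ is defined over $K$,
with multiplication by $t$ contributing a Tate twist. We often drop $X$ from the
notation, and write $H^i(\Omega^{<s})$ for $H^i(X_{\eh},\Omega^{<s}_{\eh})$.

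\section{Review of cohomologies of singular spaces}\label{review}

\subsection{Differential forms}
The \'eh-topology is generated by \'etale coverings, universal homeomorphisms
and blow-ups, and every rigid space is \'eh-locally smooth. The sheaves
$\sh^{a,b}$ are coherent. On a smooth space $\sh^{a,0}=\Omega^a$, and
$\sh^{a,b}=0$ for $b\geq1$. The higher direct images ${\rm R}^n\nu_*\widehat\so$
of the pro-\'etale structure sheaf are coherent and vanish for $n>\dim X$. These
results are due to Guo \cite[\S1.2]{G1}.

Theories with \'eh-descent have Mayer--Vietoris sequences for a covering by two
closed subspaces. They also have one for a projective morphism which is an
isomorphism outside a closed subspace, since locally such a morphism is
dominated by a blow-up centered on that subspace.

Let $\mathcal F$ be a coherent sheaf on a Stein space $X$. By Kiehl's theorems
\cite{K}, it is generated by global sections, and
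${\rm R}\varprojlim_n\mathcal F(X_n)$ is the Fr\'echet space $\mathcal F(X)$ in
degree $0$. This also holds for the solid complex: for $S$ profinite, the Banach
spaces $\mathcal C(S,\mathcal F(X_n))$ again have transition maps with dense
image. In particular
\begin{equation}\label{kiehl}
H^b(X_{\eh},\Omega^a_{\eh})=\sh^{a,b}(X),
\end{equation}
and this group is zero only if $\sh^{a,b}=0$.

\subsection{Infinitesimal cohomology}
Guo \cite[Th.~1.2.7]{G2} defines a complex $\rg_{\inf}(X/\bdr)$, with a
filtration $F^\bullet_{\inf}$ given by the powers of the ideal $\mathcal J$ of
the infinitesimal site. Suppose that $X$ is embedded, with ideal $J$, in a
compatible system $P$ of smooth spaces over the rings $\bdr/t^n$. Then this
complex is the cohomology of the $J$-adically completed de Rham complex of $P$,
with
\begin{equation}\label{inf}
F^j_{\inf}\widehat\Omega^a_P=J^{\max(j-a,0)}\widehat\Omega^a_P.
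\end{equation}
The solid structure comes from the natural topology on these terms. For smooth
$X$, the filtered base change to $C$ is the Hodge-filtered de Rham complex.

\subsection{The comparison of complexes}
Let $\B$ be the ring of analytic functions on the space whose quotient by
$\varphi$ is the Fargues--Fontaine curve. Put $\B_{\log}=\B[U]$, where
$\varphi(U)=pU$ and $N=-d/dU$. Let $\alpha:X_v\to X_{\eh}$ be the projection.
Bosco defines
$$\rg_{\B}(X)=\rg(X_{\eh},{\rm L}\eta_t{\rm R}\alpha_*\mathbb B),\qquad
\DR(X)=\rg(X_{\eh},{\rm L}\eta_t{\rm R}\alpha_*\mathbb B^+_{\dr}).$$
The filtration $F^\bullet$ is the natural filtration of ${\rm L}\eta_t$. By its
definition,
\begin{equation}\label{trunc}
H^i(F^r\DR)=H^i_{\pe}(X,t^r\mathbb B^+_{\dr})\quad\text{for }i\leq r.
\end{equation}

\begin{theorem}[Bosco]\label{bosco}
Let $X$ be a paracompact rigid space over $C$.
\begin{enumerate}
\item For $r\geq0$, the complexes $\rg_{\pe}(X,\Q_p(r))$ and
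${\rm fib}([\rg_{\B}(X)]^{\varphi=p^r}\to\DR/F^r)$ have naturally isomorphic
truncations $\tau_{\leq r}$. The brackets denote the derived eigenspace.
\item There is a natural isomorphism $\rg_{\inf}(X/\bdr)\simeq\DR(X)$. It is an
isomorphism of filtered complexes if $X$ is smooth.
\item If $X$ comes from a space $X_K$ over $K$, then
$\DR(X)\simeq\rg_{\dr}(X_K)\otimes^{{\rm L}\blacksquare}_K\bdr$ as filtered
complexes.
\item Let $V$ be a quasi-compact dagger space over $C$, not necessarily smooth.
Then $H^i_{\HK}(V)$ is a finite $(\varphi,N)$-module over $\breve F$ with slopes
at most $i$, and naturally
$$H^i_{\B}(V)\simeq(H^i_{\HK}(V)\otimes_{\breve F}\B_{\log})^{N=0},\qquad
H^i(\DR(V))\simeq H^i_{\B}(V)\otimes_{\B}\bdr.$$
\item Let $X$ be proper and $i\leq r$. Take the vector bundle on the
Fargues--Fontaine curve attached to $(H^i_{\B}(X),p^{-r}\varphi)$, and modify it
at $\infty$ by the lattice $H^i(F^r\DR)$. The result is the trivial bundle
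$H^i_{\pe}(X,\Q_p(r))\otimes\so$.
\end{enumerate}
\end{theorem}

In \cite{B}, see Theorem~1.8 for (1), Theorem~1.4 and \S5 for (2) and (3),
Remark~1.5 and \S3 for (4), and \S\S1.4--1.5 for (5).

Each $F^r\DR$ satisfies \'eh-descent. The smooth case of (2) therefore gives,
for every $X$, maps
\begin{equation}\label{twofil}
F^r_{\inf}\rg_{\inf}(X/\bdr)\to F^r\DR(X)
\end{equation}
lifting the isomorphism in (2). In the same way it gives compatible
distinguished triangles
\begin{equation}\label{triangle}
F^{r-1}\DR\xrightarrow{t}F^r\DR\to\rg(X_{\eh},\Omega^{\geq r}),\qquad
\DR/F^{r-1}\xrightarrow{t}\DR/F^r\to\rg(X_{\eh},\Omega^{<r}),
\end{equation}
where $F^r\DR=\DR$ for $r\leq0$.

\section{The fundamental diagram}

\subsection{The Hyodo--Kato part}
In this subsection $X$ is any rigid space with an admissible covering by
quasi-compact opens $X_0\Subset X_1\Subset\cdots$. Let $X_n^\dagger$ be $X_n$
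with the induced dagger structure. In each of our theories, restriction from
$X_{n+1}$ to $X_n$ factors through $X_n^\dagger$. So the cohomology of $X$ is
the derived limit of the cohomologies of the $X_n^\dagger$. The completed tensor
product in the introduction has its usual meaning:
$$\HK^i_r(X)=\varprojlim_n
(H^i_{\HK}(X_n^\dagger)\otimes_{\breve F}\bst)^{N=0,\varphi=p^r}.$$
Replacing $\bst$ by $\B_{\log}$ does not change these eigenspaces \cite{FF}.

\begin{lemma}\label{hk}
Let $0\leq i\leq r$.
\begin{enumerate}
\item There are finite $\varphi$-modules $M_n$ with slopes at most $i$, and
compatible isomorphisms
$$H^i_{\HK}(X)\simeq\prod_nM_n,\quad H^i_{\B}(X)\simeq\prod_n(M_n\otimes\B),
\quad H^i(\DR)\simeq\prod_n(M_n\otimes\bdr).$$
In particular, $H^i_{\dr}(X)=H^i(\DR)/t$, and this is a Fr\'echet space.
\item We have $H^i([\rg_{\B}(X)]^{\varphi=p^r})=\HK^i_r$, and this is a
Fr\'echet space.
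\item The map $\HK^i_r\to H^i(\DR)/t^{r-i}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_n=H^i_{\HK}(X_n^\dagger)$. Sending $U$ to $0$ identifies
$(D_n\otimes\B_{\log})^{N=0}$ with $D_n\otimes\B$, functorially and compatibly
with $\varphi$. The $D_n$ are finite dimensional, so the system $(D_n)$ is
pro-isomorphic to the system of its stable images. The transition maps of the
latter are surjective. They split as maps of $\varphi$-modules, by the
Dieudonn\'e--Manin theorem; let $M_n$ be their kernels. By
Theorem~\ref{bosco}(4) the three projective systems of cohomology groups have no
${\rm R}^1\varprojlim$, and their limits are as stated. The same holds in degree
$i+1$, so $H^{i+1}(\DR)$ has no $t$-torsion. This proves (1).

Let $\mathcal E_n$ be the vector bundle attached to $M_n$. For $j\geq i$ the
bundle $\mathcal E_n(j)$ has nonnegative slopes, so $H^1(\mathcal E_n(j))=0$
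\cite{FF}. For $j=r$ this says that $\varphi-p^r$ is surjective on
$M_n\otimes\B$. For $j=i$, applied to
$t^{r-i}:\mathcal E_n(i)\hookrightarrow\mathcal E_n(r)$, it shows that
$$(M_n\otimes\B)^{\varphi=p^r}\to M_n\otimes\bdr/t^{r-i}$$
is surjective. These are surjections of Fr\'echet spaces, and so are their
products over $n$. The first statement, in degree $i-1$, gives (2). The second
gives (3).
\end{proof}

Let
$$\sigma^i_r:\HK^i_r\oplus H^i(F^r\DR)\to H^i(\DR)$$
be the difference of the two natural maps. By Theorem~\ref{bosco}(1) and
Lemma~\ref{hk}(2), for $i\leq r$ we have an exact sequence
\begin{equation}\label{basic}
0\to\coker\sigma^{i-1}_r\to H^i_{\pe}(X,\Q_p(r))\to\ker\sigma^i_r\to0.
\end{equation}
Thus all the squares \eqref{square} are bicartesian if and only if all the
$\sigma^i_r$ with $i\leq r$ are surjective.

\subsection{The de Rham part}

\begin{proposition}\label{key}
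Let $X$ be Stein and $0\leq i\leq r$. The image of
$H^i(F^r\DR)\to H^i(\DR)$ is $t^{r-i}H^i(\DR)$.
\end{proposition}

\begin{proof}
We claim that ${\rm gr}^j_{\inf}\rg_{\inf}(X/\bdr)$ has no cohomology in degrees
greater than $j$. Let $V\subset X$ be an affinoid open, and embed it in a closed
polydisc $P$ over $\bdr$. By \eqref{inf}, the complex
${\rm gr}^j_{\inf}\rg_{\inf}(V/\bdr)$ is
$$J^j/J^{j+1}\to(J^{j-1}/J^j)\otimes\Omega^1_P\to\cdots\to
\so(V)\otimes\Omega^j_P.$$
This is a complex of finite $\so(V)$-modules in degrees $0,\dots,j$. Its
differentials are $\so(V)$-linear by the Leibniz rule, hence strict. The module
structure on its cohomology does not depend on $P$, because it comes from the
action of $\so/\mathcal J$ on $\mathcal J^j/\mathcal J^{j+1}$.

A rational subdomain $V'\subset V$ is the trace of a rational subdomain of $P$.
The corresponding complex for $V'$ is obtained by the flat base change
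$\so(V)\to\so(V')$. So the cohomology modules form coherent sheaves
$\mathcal G^0,\dots,\mathcal G^j$ on $X$. By Kiehl's theorem
${\rm R}^1\varprojlim_n\mathcal G^a(X_n)=0$, and the claim follows.

The claim implies that $\rg_{\inf}(X/\bdr)/F^i_{\inf}$ has no cohomology in
degree $i$. Hence $H^i(F^i_{\inf})\to H^i(\DR)$ is surjective. By
\eqref{twofil} this map factors through $H^i(F^i\DR)$, which proves the case
$r=i$.

If $r>i$, then $\rg(X_{\eh},\Omega^{\geq r})$ has no cohomology in degrees
$\leq i$. By \eqref{triangle}, the map $t:H^i(F^{r-1}\DR)\to H^i(F^r\DR)$ is then
an isomorphism. We conclude by induction on $r$.
\end{proof}

\begin{remark}
For smooth $X$ the case $r=i$ holds because $H^i(\DR/F^i)=0$. For singular $X$
this group is $\Delta^{i+1}(X)$, which can be nonzero. What the proposition says
is that the map $H^i(\DR)\to H^i(\DR/F^i)$ still vanishes.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
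By Lemma~\ref{hk}(3) and Proposition~\ref{key}, the map $\sigma^i_r$ is
surjective for all $i\leq r$. This proves (1).

For $i=r$, the bottom arrow of \eqref{square} is surjective by
Proposition~\ref{key}. Its kernel is the cokernel of
$H^{r-1}(\DR)\to H^{r-1}(\DR/F^r)$. By the same proposition in degree $r-1$, the
image of the last map is $H^{r-1}(\DR)/t=H^{r-1}_{\dr}(X)$. This gives the bottom
row in (2). The top row is its pullback, by (1).

Let $d=\dim X$. The sheaves ${\rm R}^n\nu_*\widehat\so$ are coherent and vanish
for $n>d$, so $\rg_{\pe}(X,\widehat\so)$ lies in degrees $\leq d$. The same then
holds for each $\rg_{\pe}(X,\mathbb B^+_{\dr}/t^n)$, and the transition maps are
surjective in degree $d$. Hence it holds for $\rg_{\pe}(X,\mathbb B^+_{\dr})$.
For $r>d$, \eqref{trunc} now shows that the bottom row in (2) is zero. By
Lemma~\ref{hk}(1) we get $\HK^r_r=0$ as well, and (3) follows.\qed

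\subsection{Proof of Theorem \ref{shape}}
The first component of $\gamma^r$ is induced by
$H^r(F^r\DR)\to H^r(\Omega^{\geq r})=\Omega^r(X)^{d=0}$. By
Proposition~\ref{key} and Lemma~\ref{hk}(1), the map
$\Omega^r(X)^{d=0}\to H^r_{\dr}(X)$ is surjective. We therefore have an exact
sequence
\begin{equation}\label{bottom}
0\to H^{r-1}_{\dr}(X)\to H^{r-1}(\Omega^{<r})\to\Omega^r(X)^{d=0}
\to H^r_{\dr}(X)\to0.
\end{equation}
So $\gamma^r$ is a map of extensions of $\HK^r_r$. On the subobjects it is the
quotient by $H^{r-1}_{\dr}(X)$ of
$$\theta:H^{r-1}(\DR/F^r)\to H^{r-1}(\Omega^{<r}).$$
Thus $\gamma^r$ and $\theta$ have the same kernel and the same cokernel. The
group $H^{r-2}(\DR)$ surjects onto $H^{r-2}_{\dr}(X)=H^{r-2}(\Omega^{<r})$.
Hence \eqref{triangle} gives an exact sequence
$$0\to H^{r-1}(\DR/F^{r-1})\xrightarrow{t}H^{r-1}(\DR/F^r)
\xrightarrow{\theta}H^{r-1}(\Omega^{<r})\to H^r(\DR/F^{r-1}).$$
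This identifies $\ker\gamma^r$. By \eqref{triangle} and \eqref{kiehl}, the last
term is a successive extension of subquotients of the groups $\sh^{a,r-a}(X)$
with $a\leq r-2$. It vanishes if $\sh^{a,b}=0$ for $b\geq2$.

Suppose now that $X$ is defined over $K$. The surjection of $K$-Banach spaces
$\bdr/t^r\to C$ has a continuous $K$-linear section. It induces an isomorphism
of filtered $K[t]$-modules $C[t]/t^r\simeq\bdr/t^r$. By Theorem~\ref{bosco}(3)
we get a decomposition, which is not Galois equivariant in general,
\begin{equation}\label{rees}
\DR/F^r\simeq\bigoplus_{j=0}^{r-1}\rg(X_{\eh},\Omega^{<r-j})\,t^j.
\end{equation}
Here $t$ acts by the truncation maps, and $\theta$ is the projection onto the
term $j=0$. So $\theta$ is surjective, which completes the proof of (1), and
\begin{equation}\label{delta}
\Delta^r(X)\simeq\bigoplus_{j=1}^{r-1}H^{r-1}(\Omega^{<r-j})\,t^j.
\end{equation}

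We turn to (2). Clearly (a) implies (b). By \eqref{delta}, condition (b) says
that $H^n(\Omega^{<s})=0$ for $0\leq s\leq n<m$. Let $b\geq1$ and $n=a+b<m$. In
the exact sequence
$$H^{n-1}(\Omega^{<a})\to H^b(X_{\eh},\Omega^a)\to H^n(\Omega^{<a+1})$$
both ends vanish. By \eqref{kiehl}, (b) implies (c).

Assume (c), and let $r\leq m$. In degrees less than $m$, the cohomology of each
$\Omega^{<s}$ is then that of its complex of global sections. So $\Delta^r(X)=0$
by \eqref{delta}, and $\gamma^r$ is an isomorphism. Moreover
$H^{r-1}(\Omega^{<r})=\Omega^{r-1}(X)/d\Omega^{r-2}(X)$, so \eqref{bottom} gives
the bottom row of \eqref{classical}. The top row is its pullback.\qed

\begin{remark}
The last step also works over $C$ if $\sh^{a,b}=0$ for all $b\geq1$, because
$\gamma^r$ is then an isomorphism by (1). In particular we recover
Theorem~\ref{old}.
\end{remark}

\subsection{Proof of Theorem \ref{modif}(1)}
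Lemma~\ref{hk} and \eqref{basic} apply to $X$. For $i=0$, both dimensions equal
the number of connected components of $X$ that meet $E$, and $\sigma^0_r$ is
surjective by Lemma~\ref{hk}(3). Let $1\leq i\leq r$. The Mayer--Vietoris
sequence gives exact sequences $H^i(Y)\to H^i(X)\to H^i(E)$ for $\rg_{\B}$,
$\DR$ and $F^r\DR$.

Let $D$ be the image of $H^i_{\HK}(X)\to H^i_{\HK}(E)$. This map factors through
some $H^i_{\HK}(X_n^\dagger)$, so the $\varphi$-module $D$ is a direct summand of
$H^i_{\HK}(X)$. Its dimension is the right-hand side of the inequality. Let
$\Lambda\subset D\otimes\bdr$ be the image of $H^i(F^r\DR(X))$. It contains
$D\otimes t^r\bdr$, so it is a lattice. The source and target of $\sigma^i_r$
surject onto those of
$$\sigma_D:(D\otimes\B)^{\varphi=p^r}\oplus\Lambda\to D\otimes\bdr.$$
The kernel of the surjection on targets is the image of $H^i(\DR(Y))$. By
Theorem~\ref{main} for $Y$, the map induced by $\sigma^i_r$ between the kernels
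of the two surjections is onto. The snake lemma and \eqref{basic} show that
$\coker\sigma^i_r=\coker\sigma_D$, and that $H^i_{\pe}(X,\Q_p(r))$ surjects onto
$\ker\sigma_D$.

Let $\mathcal V$ be the modification by $\Lambda$ of the bundle attached to
$(D,p^{-r}\varphi)$. The unmodified bundle has no $H^1$, so
$\ker\sigma_D=H^0(\mathcal V)$ and $\coker\sigma_D=H^1(\mathcal V)$. By
Theorem~\ref{bosco}(5), $\mathcal V$ is a subsheaf of
$H^i_{\pe}(E,\Q_p(r))\otimes\so$. Hence $\dim_{\Q_p}H^0(\mathcal V)$ is the
left-hand side of the inequality, and $\mathcal V$ has slopes $\leq0$. By the
classification of vector bundles \cite{FF},
$\dim H^0(\mathcal V)\leq{\rm rk}\,\mathcal V=\dim D$. Equality holds if and only
if $\mathcal V$ is trivial, that is, if and only if $H^1(\mathcal V)=0$.\qed

\section{Contractions of thickened fibers}
In this section all spaces are defined over $K$, and cohomology is taken after
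base change to $C$.

\subsection{The construction}
Take an elliptic curve $\mathcal E\to S$ over a small open disc whose
Kodaira--Spencer map does not vanish, for example a piece of the Legendre
family. After shrinking $S$, its first relative de Rham cohomology has a
horizontal basis $e_1,e_2$. The period map is a local isomorphism. So we may
choose this basis and a coordinate $s$ on $S$ such that the Hodge line is spanned
by $e_1+se_2$.

Let $g\geq1$ and let $h:A\to S$ be the $g$-th fiber power of $\mathcal E$. Then
$$H^g(A,\so)=\so(S)\,e_2^{\otimes g}.$$
Choose a relatively ample divisor $\Theta\subset A$ which is smooth over $S$.
For $g=1$ take the zero section; in general use Bertini's theorem and shrink
$S$. Let $\vartheta$ be the canonical section of $L=\so(\Theta)$. The projective
morphism
$${\rm Spec}^{\rm an}_A\bigoplus_{n\geq0}L^n\to
{\rm Spec}^{\rm an}_S\bigoplus_{n\geq0}h_*L^n$$
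contracts the zero section $A$ onto the vertex section $S$, and is an
isomorphism elsewhere. Its target is closed in some $S\times\mathbb A^n$, hence
Stein.

Fix $m\geq1$. The equation $\vartheta=s^m$ cuts out a morphism
$\widetilde X\to X$. The space $X$ is Stein of dimension $g+1$. The morphism is
an isomorphism outside one point $x_0\in X$, and its reduced fiber over $x_0$ is
the fiber $A_0$ of $A$ at $s=0$. Locally $\widetilde X$ has equation $vw=s^m$,
where $v$ is an equation of $\Theta$ and $w$ is a fiber coordinate. So it is
\'etale locally smooth or the product of an $A_{m-1}$-singularity with a smooth
space. In particular its singularities are rational. Let $X'\to\widetilde X$ be
a resolution.

\begin{lemma}\label{survive}
The kernel of $H^g(A,\so)\to H^g(X',\so)$ is contained in $s^mH^g(A,\so)$.
\end{lemma}

\begin{proof}
Since the singularities are rational, $H^g(X',\so)=H^g(\widetilde X,\so)$. The
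zero section lifts the inclusion of the thickened fiber $\{s^m=0\}\subset A$ to
$\widetilde X$. The group $H^g(\so)$ of this thickened fiber is
$H^g(A,\so)/s^m$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(1)}
By \eqref{triangle} and induction, $t^r$ kills the cohomology of $\DR/F^r$, hence
also $T^r(X)$. For $r=1$, the open disc has $T^1\neq0$. For $r\geq2$, take
$g=r-1$ and $m=r+1$ in the construction above.

Let $\mathcal M={\rm R}^gh_*\Omega^\bullet_{A/S}$, and consider the section
$$\mu=\int_0^s(e_1+ze_2)^{\otimes g}\,dz\in\mathcal M(S).$$
The integrand is a polynomial in $z$ with horizontal coefficients. Since
$e_1\equiv-se_2$ modulo the Hodge line, we have
$$\nabla\mu=(e_1+se_2)^{\otimes g}ds\in F^g\mathcal M\otimes\Omega^1_S,\qquad
\mu(0)=0,\qquad \mu\equiv\frac{(-1)^g}{r}s^re_2^{\otimes g}\pmod{F^1\mathcal M}.$$
In degree $g$, the boundary map of the exact sequence
$$0\to\Omega^1_S\otimes\Omega^{<g}_{A/S}[-1]\to\Omega^{<r}_A
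\to\Omega^\bullet_{A/S}\to0$$
is $\nabla$ modulo $F^g\mathcal M$. Hence $\mu$ lifts to a class
$\tilde\mu\in H^g(A,\Omega^{<r}_A)$. Its restriction to $A_0$ lies in
$H^g(A_0,\Omega^{<r})=H^g_{\dr}(A_0)$ and equals $\mu(0)=0$. By the
Mayer--Vietoris sequence for $\widetilde X\to X$, the pullback of $\tilde\mu$ to
$\widetilde X$ comes from a class $c\in H^{r-1}(X_{\eh},\Omega^{<r})$.

Let $\bar c$ be the image of $c$ in $H^{r-1}(X_{\eh},\so)$. Its pullback to $X'$
is that of $(-1)^gr^{-1}s^re_2^{\otimes g}$. This is nonzero by
Lemma~\ref{survive}, because $r<m$. View $c$ in the term $j=0$ of \eqref{rees}.
Then $t^{r-1}c=\bar c\,t^{r-1}$ is a nonzero element of \eqref{delta}. Since
$\Delta^r(X)$ embeds in $T^r(X)$, we get $t^{r-1}T^r(X)\neq0$.\qed

\subsection{Proof of Theorem \ref{modif}(2)}
Take $g=1$ and $m=2$. If $\mathcal E$ has equation $y^2=x^3+a(s)x+b(s)$, then
$X\subset S\times\mathbb A^2$ is the surface
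$$y^2=x^3+s^8a(s)x+s^{12}b(s).$$
It is a hypersurface with one singular point, hence normal. Let $X'$ be the
minimal resolution of $\widetilde X$. We show that $\sigma^1_1$ is not surjective
for $X'$.

One obtains $X'$ from $\mathcal E$ as follows. Blow up the origin of $A_0$. Then
blow up the point where the exceptional curve meets the strict transform of
$\Theta$. Finally, remove the strict transform $\Theta'$ of $\Theta$. Blowing up
a point does not change $H^1_{\dr}$. Neither does removing $\Theta'$, by the
Gysin sequence: $\Theta'$ is connected, and its class in $H^2_{\dr}$ is nonzero
because it has degree $1$ on a general fiber. As $H^1_{\dr}(S)=0$, we get
$$H^1_{\dr}(X')=H^1_{\dr}(\mathcal E)=Ce_1\oplus Ce_2
\xrightarrow{\sim}H^1_{\dr}(A_0).$$
By Lemma~\ref{hk}(1), $\HK^1_1(X')=\HK^1_1(A_0)$.

Suppose that $c_1e_1+c_2e_2$ is the class of a closed $1$-form on $X'$. Its image
in $H^1(X',\so)$ is zero, and this image is the pullback of $(c_2-c_1s)e_2$.
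Lemma~\ref{survive} gives $c_1=c_2=0$. So $H^1(F^1\DR(X'))$ maps to zero in
$H^1_{\dr}(X')$.

If $\sigma^1_1$ were surjective, then $\HK^1_1(A_0)\to H^1_{\dr}(A_0)$ would be
surjective too. But the inverse image of the Hodge line under this map is
$H^1_{\pe}(A_0,\Q_p(1))\simeq\Q_p^2$, by Theorem~\ref{bosco}(5). It cannot
surject onto a line over $C$.\qed

\section{Topology}
We prove Theorem~\ref{sharp}(2).

\subsection{Separated cohomology groups}
The complex $\rg_{\pe}(X,\Q_p)$ is represented by a complex of Fr\'echet spaces:
take continuous functions on a hypercovering whose terms are countable disjoint
unions of strictly totally disconnected spaces. So a cohomology group is
Fr\'echet as soon as it is separated. Separatedness passes to subobjects and to
extensions. The target of $\gamma^r$ is separated, by Lemma~\ref{hk}. By
Theorem~\ref{shape}(1), it remains to check that $\Delta^r(X)$ is separated.

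We have $\Delta^0=\Delta^1=0$, and $\Delta^2=\sh^{0,1}(X)$ is Fr\'echet. In
general the $\bdr$-module $\Delta^r$ is a finite successive extension of
subquotients of groups $\sh^{a,b}(X)$ with $b\geq1$. If the singular locus is
finite, these are finite dimensional $C$-vector spaces. This proves the positive
statements.

\subsection{A differential operator with non-closed image}
Let $Z=\{(z_1,z_2)\in\mathbb A^2:|z_1z_2|<1\}$. It is closed in the product of
$\mathbb A^2$ and an open disc, hence Stein. Put
$$\lambda=z_1-z_2,\qquad R=d\so(Z)+\so(Z)\,d\lambda\subset\Omega^1(Z).$$

\begin{lemma}\label{dense}
The subspace $R$ is not closed in $\Omega^1(Z)$.
\end{lemma}

\begin{proof}
Let $\partial=\partial/\partial z_1+\partial/\partial z_2$. Contraction with
$\partial$ is a split surjection $\Omega^1(Z)\to\so(Z)$ with kernel
$\so(Z)d\lambda$, and $R$ is the inverse image of $\partial\so(Z)$. The space
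$\partial\so(Z)$ contains the polynomials, so it is dense. We show that it does
not contain $(1-z_1z_2)^{-1}$.

If $\partial G=(1-z_1z_2)^{-1}$, then, as formal power series in $\lambda$,
$$G(\lambda,0)-G(0,-\lambda)=\sum_{n\geq0}\int_0^\lambda z^n(z-\lambda)^n\,dz
=\sum_{n\geq0}\frac{(-1)^n\lambda^{2n+1}}{(2n+1)\binom{2n}{n}}.$$
The left side is entire, since both coordinate axes lie in $Z$. The right side
is not, since its nonzero coefficients have absolute value at least $1$.
\end{proof}

\subsection{A family of cusps}
Let $W=Z\times\mathbb A^1$, with coordinate $u$ on $\mathbb A^1$, and let
$Y=Z\times\mathbb A^6$. Define a morphism $\nu:W\to Y$ over $Z$ by the six
functions
$$y=u^4,\quad x=u^9(\lambda+u),\quad x'=u^9(1+u^2),\quad
u^{17},\quad u^{18},\quad u^{19}.$$
It is finite, since $u^4=y$. It is injective on geometric points, since
$u=u^{17}/y^4$ where $y\neq0$. So $W\to\nu(W)$ is a universal homeomorphism. Put
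$$M=\nu^*\Omega^1(Y)+d\so(W)\subset\Omega^1(W).$$

\begin{lemma}\label{cusp}
For $\beta\in\Omega^1(Z)$, we have $u^{13}\beta\in M$ if and only if
$\beta\in R$. Consequently $M$ is not closed.
\end{lemma}

\begin{proof}
Let $\omega\in\Omega^1(W)$ and let $a\,du$ be its $du$-component. Write
$$\omega-d\int_0^ua\,du=\sum_{n\geq0}u^n\beta_n,\qquad\beta_n\in\Omega^1(Z),$$
and set $\Phi(\omega)=\beta_{13}-\lambda\beta_{14}-\beta_{15}$. The map $\Phi$
kills exact forms, and $\Phi(u^{13}\beta)=\beta$. It also kills $xy\,\Omega^1(Z)$
and $x'y\,\Omega^1(Z)$, because
\begin{equation}\label{relations}
xy=\lambda u^{13}+u^{14},\qquad x'y=u^{13}+u^{15}.
\end{equation}
For $c\in\so(Z)$ we compute
\begin{align*}
\Phi(cx\,dy)&=-\tfrac4{13}\,d(c\lambda)+\tfrac4{14}\,\lambda\,dc
 =-\tfrac2{91}\,d(c\lambda)-\tfrac27\,c\,d\lambda,\\
\Phi(cx'dy)&=-\tfrac4{13}\,dc+\tfrac4{15}\,dc=-\tfrac8{195}\,dc.
\end{align*}
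So $\Phi$ maps $M_0:=\so(Z)x\,dy+\so(Z)x'dy$ onto $R$.

Give $u$ and $du$ weight $1$. Then $\Phi(\omega)$ depends only on the components
of $\omega$ of weights $13$, $14$ and $15$. Expand a form on $Y$ in monomials in
the six coordinates and their differentials. The only terms whose pullbacks have
components in these weights are
$$xy\,\beta,\quad cx\,dy,\quad cy\,dx=d(cxy)-cx\,dy-xy\,dc,$$
and the same terms with $x'$ in place of $x$. Hence $\Phi(M)=R$, which proves the
``only if'' part.

Conversely, let $\beta\in R$ and write $\beta=\Phi(\omega)$ with
$\omega\in M_0$. This form involves only the weights $13$, $14$ and $15$. Modulo
exact forms it equals $u^{13}\beta_{13}+u^{14}\beta_{14}+u^{15}\beta_{15}$. By
\eqref{relations}, this is congruent to $u^{13}\beta$ modulo
$xy\,\Omega^1(Z)+x'y\,\Omega^1(Z)\subset M$. So $u^{13}\beta\in M$.

The last assertion follows from Lemma~\ref{dense}, since
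$\beta\mapsto u^{13}\beta$ is continuous.
\end{proof}

\subsection{The example}
Let $X$ be obtained by gluing two copies of $Y$ along $\nu(W)$. It is finite
over $Y$, hence Stein, and it is defined over $\Q_p$. Cohomology is invariant
under universal homeomorphisms. So the Mayer--Vietoris sequence for the two
copies gives an injection
$$\coker\big(\nu^*:H^2_{\pe}(Y,\Q_p(2))\to H^2_{\pe}(W,\Q_p(2))\big)
\hookrightarrow H^3_{\pe}(X,\Q_p(2)).$$
The smooth Stein spaces $Y$ and $W$ are unions of open polydiscs centered at the
origin. The homotopy given by the Euler vector field shows that they have no
de Rham cohomology in positive degrees. By Theorem~\ref{old}, their groups
$H^2_{\pe}(-,\Q_p(2))$ are functorially isomorphic to $\Omega^1/d\so$. The
cokernel above is therefore $\Omega^1(W)/M$, which is not separated by
Lemma~\ref{cusp}. Hence $H^3_{\pe}(X,\Q_p)$ is not separated.\qed

\end{document}
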